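\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddk}{\dot\Delta_k}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Compressible Navier-Stokes equations]{A short proof of optimal decay for the
compressible Navier-Stokes equations in the $L^p$ critical framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay theorem of Xin and Xu for the barotropic compressible
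Navier-Stokes equations in $\R^d$, $d\geq2$. The theorem says that a small solution with
critical $L^p$ regularity decays at the rate of the heat flow as soon as the low frequencies
of its data lie in $\dot B^{-\sigma_1}_{2,\infty}$, $1-d/2<\sigma_1\leq 2d/p-d/2$, however
large they are in that space. We propagate the negative norm by the plain $L^2$ energy
inequality and \emph{one product estimate}. The decay rate then follows by \emph{applying the
global existence theorem again at later times}. The argument needs no Lyapunov functional,
effective velocity, commutator estimate or spectral analysis, and it treats all admissible
exponents at once.
\end{abstract}
\maketitle

\section{Introduction}
The density $\varrho>0$ and the velocity $u\in\R^d$ of a viscous barotropic fluid filling
$\R^d$, $d\geq2$, obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t\varrho+\dv(\varrho u)=0,\\[1ex]
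\partial_t(\varrho u)+\dv(\varrho u\otimes u)
-\dv\bigl(2\mu D(u)+\lambda\dv u\,{\rm Id}\bigr)+\nabla P=0.
\end{array}\right.
\end{equation}
Here $D(u)$ is the symmetric part of $\nabla u$. The pressure $P$ and the viscosities
$\lambda,\mu$ are smooth functions of $\varrho$, with
\begin{equation}\label{visc}
\mu>0\quad\hbox{and}\quad\lambda+2\mu>0.
\end{equation}
We prescribe data $(\varrho_0,u_0)$ near a constant state $(\varrho_\infty,0)$ with
$\varrho_\infty>0$, and write $a\triangleq\varrho-\varrho_\infty$.

Matsumura and Nishida \cite{MN} showed that smooth perturbations in $\R^3$ which are also
small in $L^1$ decay in $L^2$ like $t^{-3/4}$, and Ponce \cite{P} obtained rates in $L^r$.
Global solutions in spaces with the scaling of \eqref{NS} were first constructed by Danchin
\cite{D1}. Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{H}
then allowed the high frequencies to be measured in $L^p$ (see \cite{DH} for variable
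viscosities). To recall their result, we set, with the notation of Section~\ref{s:prelim},
\begin{align*}
\cE(t)&\triangleq\|(a,u)(t)\|^\ell_{\dot B^{\frac d2-1}_{2,1}}
+\|a(t)\|^h_{\dot B^{\frac dp}_{p,1}}+\|u(t)\|^h_{\dot B^{\frac dp-1}_{p,1}},\\
\cD(t)&\triangleq\|(a,u)(t)\|^\ell_{\dot B^{\frac d2+1}_{2,1}}
+\|a(t)\|^h_{\dot B^{\frac dp}_{p,1}}+\|u(t)\|^h_{\dot B^{\frac dp+1}_{p,1}}.
\end{align*}

\begin{thm}[\cite{CD,CMZ,H,DH}]\label{thm:exist}
Assume \eqref{visc}, $P'(\varrho_\infty)>0$ and
\begin{equation}\label{p}
2\leq p\leq\min\Bigl(4,\frac{2d}{d-2}\Bigr),\qquad p\neq4\ \hbox{ if }\ d=2.
\end{equation}
There are constants $c>0$ and $C_0\geq1$, depending only on
$p,d,\lambda,\mu,P,\varrho_\infty$, with the following property. If
$a_0\in\dot B^{d/p}_{p,1}$, $u_0\in\dot B^{d/p-1}_{p,1}$ and $\cE(0)\leq c$, then \eqref{NS}
has a unique global solution in the class $X_p$ given by
\begin{gather*}
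(a,u)^\ell\in\wt\cC_b(\R_+;\dot B^{\frac d2-1}_{2,1})\cap L^1(\R_+;\dot B^{\frac d2+1}_{2,1}),
\qquad
a^h\in\wt\cC_b(\R_+;\dot B^{\frac dp}_{p,1})\cap L^1(\R_+;\dot B^{\frac dp}_{p,1}),\\
u^h\in\wt\cC_b(\R_+;\dot B^{\frac dp-1}_{p,1})\cap L^1(\R_+;\dot B^{\frac dp+1}_{p,1}),
\end{gather*}
and this solution satisfies
\begin{equation}\label{apriori}
\sup_{t\geq0}\cE(t)+\int_0^\infty\cD(t)\,dt\leq C_0\,\cE(0).
\end{equation}
\end{thm}
As usual, $c$ is understood to be so small that \eqref{apriori} forces
$|a|\leq\varrho_\infty/2$.

Theorem \ref{thm:exist} gives no rate of convergence. Rates were obtained by Okita \cite{O}
for $p=2$, and by Danchin and Xu \cite{DX} and Xu \cite{X} under \eqref{p}, using
time-weighted estimates and an extra smallness condition on the low frequencies. Xin and Xu
\cite{XX} removed that condition. Following Strain and Guo \cite{SG} and Guo and Wang
\cite{GW}, they propagated a negative Besov norm and combined it with a differential
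inequality for $\cE$. Propagating a negative norm is now a standard first step, see for
instance \cite{BWY,D2,LS,LLY}, and Brandolese, Shou, Xu and Zhang \cite{BSXZ} have
characterized the data for which the rates are attained. In all the proofs that we know of, the
rate comes from a differential or time-weighted inequality, and deriving it means running
through the estimates of the existence theory a second time. Our purpose is to show that this
step can be dropped, and that the negative norm can be handled by a single estimate.

\section{Reformulation and main results}
To lighten the notation we take $\varrho_\infty=P'(\varrho_\infty)=1$. (In general, one
replaces $a$ by $\sqrt{P'(\varrho_\infty)}\,a/\varrho_\infty$ in the energy identity of
Lemma~\ref{lem:energy}, and only constants change.) Put $\mu_\infty\triangleq\mu(1)$,
$\lambda_\infty\triangleq\lambda(1)$ and
$$
\bS(b)\triangleq2\mu(1+b)D(u)+\lambda(1+b)\dv u\,{\rm Id},\qquad
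G(b)\triangleq\frac{P'(1+b)}{1+b}-1 .
$$
With $\cA u\triangleq\dv\bS(0)=\mu_\infty\Delta u+(\lambda_\infty+\mu_\infty)\nabla\dv u$,
System \eqref{NS} becomes
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\partial_ta+\dv u=f,\\[1ex]
\partial_tu-\cA u+\nabla a=g,
\end{array}\right.
\end{equation}
where
$$
f\triangleq-\dv(au),\qquad
g\triangleq-u\cdot\nabla u-G(a)\nabla a+\frac{\dv\bS(a)}{1+a}-\dv\bS(0).
$$
Let $\Lambda^\sigma$ be the Fourier multiplier with symbol $|\xi|^\sigma$. We shall prove the
main theorem of \cite{XX} and its corollary, in the following form.

\begin{thm}\label{thm:main}
Let $(a,u)$ be a solution given by Theorem \ref{thm:exist}. Suppose that
$$
M\triangleq\cE(0)+\|(a_0,u_0)\|^\ell_{\dot B^{-\sigma_1}_{2,\infty}}<\infty
\quad\hbox{for some}\quad1-\frac d2<\sigma_1\leq\sigma_0\triangleq\frac{2d}p-\frac d2,
$$
and set $\wt\sigma_1\triangleq\sigma_1+d(\frac12-\frac1p)$. Then, for
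$-\wt\sigma_1<\sigma\leq\frac dp-1$ and all $t\geq0$,
\begin{equation}\label{decay}
\|\Lambda^\sigma(a,u)(t)\|_{L^p}+\|(a,u)(t)\|_{\dot B^\sigma_{p,1}}
\leq CM(1+t)^{-\frac d2(\frac12-\frac1p)-\frac{\sigma+\sigma_1}2},
\end{equation}
with a constant $C$ that does not depend on the data.
\end{thm}

\begin{cor}\label{cor:main}
In the same setting, if $p\leq r\leq\infty$ and
$-\wt\sigma_1<l+d(\frac1p-\frac1r)\leq\frac dp-1$, then
$$
\|\Lambda^l(a,u)(t)\|_{L^r}\leq CM(1+t)^{-\frac d2(\frac12-\frac1r)-\frac{l+\sigma_1}2}
\quad\hbox{for all }t\geq0.
$$
\end{cor}

We add three comments.
\begin{enumerate}
\item The ranges of $d,p,\sigma_1,\sigma$ are those of \cite{XX}. They include the endpoints
$\sigma_1=\sigma_0$ and $p=2d/(d-2)\leq4$, as well as the case $p>d$ of highly oscillating
velocities. The number $M$ may be arbitrarily large, and the bound is linear in $M$.
\smallbreak
\item Theorem \ref{thm:exist} defines the solutions under study, here as in \cite{XX}. We use
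its statement and nothing from its proof. The only other quoted results are Bernstein's
inequalities and the textbook facts in Proposition~\ref{prop:B}.
\smallbreak
\item The constant $c$ of Theorem \ref{thm:exist} is not decreased in the course of the proof.
\end{enumerate}

Let us describe the argument. The equations are autonomous and the solution is unique, so
\eqref{apriori} holds with any time $s$ in place of $0$ (Lemma~\ref{lem:restart}). Once the
negative norm is known to be bounded, this yields
$$
\cE(2t)\leq CMt^{-\beta/2}+2^{-1-\beta/2}\cE(t),\qquad\beta\triangleq\sigma_1+\frac d2-1,
$$
and the decay of $\cE$ follows at once. This replaces the low- and high-frequency analysis of
\cite[Section 4]{XX} and the nonlinear estimates at the critical level in
\cite[Section 6]{XX}. To bound the negative norm, we write each nonlinear term as $wz$ or
$\partial_i(wz)$, where $w$ is bounded by $\cD$ in the algebra $\dot B^{d/p}_{p,1}$ and $z$ is
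one of $a,a^\ell,\nabla a,u$. Compositions then occur only in $w$, where they are harmless,
and one product estimate (Proposition~\ref{prop:prod}) covers every term. This replaces the
term-by-term discussion of \cite[Section 5]{XX}, in which $p<d$, $p=d$ and $p>d$ are treated
separately.

Several ingredients are borrowed. The plan of bounding the negative norm first, by the $L^2$
energy inequality and Gronwall's lemma, comes from \cite{SG,GW,XX}. Cutting frequencies at
$|\xi|\approx t^{-1/2}$ is Schonbek's Fourier splitting \cite{S}. Deducing a rate from a bound
on $\int_s^\infty$ by the energy at time $s$ is a classical device of stabilization theory, due
to Haraux and Komornik (see \cite{K}). Proposition~\ref{prop:prod} follows Bony's three types
of frequency interaction, with the high-high interaction measured in $L^{p/2}$ as in
\cite{DX}, and the quantity $[z]_n$ below is a variant of Tao's frequency envelopes \cite{T}.

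Section \ref{s:prelim} fixes the notation. Section \ref{s:energy} contains two elementary
inequalities, and Section \ref{s:neg} deals with the negative norm. Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} are proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}
We write $A\lesssim A'$ for $A\leq CA'$, where $C$ depends only on the exponents and on
$d,\lambda,\mu,P$. The notation $A\approx A'$ means $A\lesssim A'\lesssim A$. Vectors carry
the Euclidean norm.

\subsection{Littlewood-Paley decomposition and Besov spaces}
We follow \cite[Chap. 2]{BCD}. Let $\chi$ be smooth and radial, equal to $1$ for
$|\xi|\leq3/4$ and supported in $|\xi|\leq4/3$. Put $\dot S_k\triangleq\chi(2^{-k}D)$ and
$\ddk\triangleq\dot S_{k+1}-\dot S_k$. The block $\ddk z$ has its spectrum in
$\{\frac342^k\leq|\xi|\leq\frac832^k\}$. The space $\dot B^s_{q,1}$ consists of the tempered
distributions $z$ such that $\|\dot S_kz\|_{L^\infty}\to0$ as $k\to-\infty$ and
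$$
\|z\|_{\dot B^s_{q,1}}\triangleq\sum_{k\in\Z}2^{ks}\|\ddk z\|_{L^q}<\infty.
$$
The space $\wt\cC_b(\R_+;\dot B^s_{q,1})$ consists of the continuous
$\dot B^s_{q,1}$-valued functions with $\sum_k2^{ks}\sup_t\|\ddk z(t)\|_{L^q}<\infty$.

Let $k_0$ be the fixed integer that separates low and high frequencies in
Theorem~\ref{thm:exist}. We set $z^\ell\triangleq\dot S_{k_0}z$ and $z^h\triangleq z-z^\ell$.
A superscript $\ell$ (resp. $h$) on a norm restricts the sum to $k\leq k_0$ (resp.
$k\geq k_0-1$), and
$\|z\|^\ell_{\dot B^s_{2,\infty}}\triangleq\sup_{k\leq k_0}2^{ks}\|\ddk z\|_{L^2}$.

\subsection{Tools and notation}
For $1\leq q\leq r\leq\infty$ and $s\in\R$, Bernstein's inequalities
\cite[Lemmas 2.1 and 2.2]{BCD} give
$$
\|\Lambda^s\ddk z\|_{L^r}\lesssim2^{k(s+\frac dq-\frac dr)}\|\ddk z\|_{L^q},\qquad
\|\nabla\ddk z\|_{L^q}\approx2^k\|\ddk z\|_{L^q}.
$$
From now on $B\triangleq\dot B^{d/p}_{p,1}$. Note that \eqref{p} implies $2\leq p<2d$.

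\begin{prop}[{\cite[Chap. 2]{BCD}}]\label{prop:B}
Let $2\leq p<2d$.
\begin{enumerate}
\item[(i)] $B$ is a Banach algebra, continuously embedded in $L^\infty$.
\item[(ii)] If $\Phi$ is smooth near $[-\frac12,\frac12]$, $b\in B$ and $|b|\leq\frac12$,
then $\|\Phi(b)-\Phi(0)\|_B\leq C_\Phi\|b\|_B$.
\item[(iii)] The product is continuous from $B\times\dot B^{d/p-1}_{p,1}$ to
$\dot B^{d/p-1}_{p,1}$.
\end{enumerate}
\end{prop}
Item (iii) serves only to give a meaning to the products below, and to justify Leibniz' rule
and dyadic expansions in them.

We measure each block at the critical level by
$$
e_k(z)\triangleq
\begin{cases}
2^{k(\frac d2-1)}\|\ddk z\|_{L^2}&\hbox{if }k\leq k_0,\\
2^{k(\frac dp-1)}\|\ddk z\|_{L^p}&\hbox{if }k>k_0.
\end{cases}
$$
By Bernstein's inequalities,
\begin{equation}\label{ek}
2^{k(\frac dp-1)}\|\ddk z\|_{L^p}\lesssim e_k(z)\quad\hbox{for all }k\in\Z.
\end{equation}
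Let $U\triangleq(a,u)$ and $V\triangleq(a,\nabla a,u)$. The same inequalities show that
$e_k(V)\approx e_k(U)$ for $k\leq k_0$, and that
\begin{equation}\label{ED}
\sum_{k\in\Z}e_k(V)\approx\cE,\qquad\sum_{k\in\Z}\min(1,2^{2k})\,e_k(V)\lesssim\cD.
\end{equation}
Finally, the assumption on $\sigma_1$ reads
\begin{equation}\label{beta}
0<\beta\leq\beta_0,\quad\hbox{where}\quad\beta=\sigma_1+\frac d2-1\quad\hbox{and}\quad
\beta_0\triangleq\frac{2d}p-1,
\end{equation}
and the assumption on the data gives
\begin{equation}\label{data}
e_k(U(0))\lesssim M2^{k\beta}\quad\hbox{for }k\leq k_0.
\end{equation}

\section{Low-frequency and dissipation estimates}\label{s:energy}

\subsection{Low-frequency estimate}
The only property of the linear part of \eqref{lin} that we need is that it does not increase
the $L^2$ norm.

\begin{lem}\label{lem:energy}
If $j\leq k_0$ and $\ddj(f,g)\in L^1(\R_+;L^2)$, then for all $t\geq0$,
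$$
\|\ddj U(t)\|_{L^2}\leq\|\ddj U(0)\|_{L^2}+\int_0^t\|\ddj(f,g)\|_{L^2}\,d\tau.
$$
\end{lem}
\begin{proof}
The function $\ddj U$ is continuous in time with values in $L^2$ and is spectrally localized.
By \eqref{lin} it is therefore locally absolutely continuous in $L^2$, and
$$
\frac12\frac d{dt}\|\ddj U\|_{L^2}^2+\mu_\infty\|\nabla\ddj u\|_{L^2}^2
+(\lambda_\infty+\mu_\infty)\|\dv\ddj u\|_{L^2}^2=\bigl(\ddj(f,g)\,\big|\,\ddj U\bigr)_{L^2}.
$$
The viscous terms have a nonnegative sum, owing to \eqref{visc} and
$\|\dv\ddj u\|_{L^2}\leq\|\nabla\ddj u\|_{L^2}$. Divide by
$(\|\ddj U\|^2_{L^2}+\varepsilon)^{1/2}$, integrate in time and let $\varepsilon\to0$.
\end{proof}

\subsection{Dissipation after a given time}

\begin{lem}\label{lem:restart}
For every $s\geq0$,
\begin{equation}\label{restart}
\sup_{t\geq s}\cE(t)+\int_s^\infty\cD(t)\,dt\leq C_0\,\cE(s).
\end{equation}
\end{lem}
\begin{proof}
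If $\cE(s)\leq c$, then $U(s)$ is an admissible datum for Theorem \ref{thm:exist}. The shifted
function $U(s+\cdot)$ belongs to $X_p$ and solves the equations with this datum. By uniqueness
it is the solution provided by the theorem, and \eqref{apriori} for that solution is
\eqref{restart}. If $\cE(s)>c$, then by \eqref{apriori} the left-hand side of \eqref{restart}
is at most $C_0\cE(0)\leq C_0c\leq C_0\cE(s)$.
\end{proof}

\section{The evolution of the negative Besov norm}\label{s:neg}
For $J,n\in\Z$, define
$$
\Sigma_J(z)\triangleq\sum_{k\leq J}e_k(z),\qquad
[z]_n\triangleq\sup_{J\geq n}2^{-J\beta}\,\Sigma_J(z).
$$
The quantity $[z]_n$ is a truncated form of the negative norm. It is nonincreasing in $n$, and
it is finite as soon as $\sum_ke_k(z)$ is. Hence we shall not have to assume beforehand that
the solution stays in $\dot B^{-\sigma_1}_{2,\infty}$.

\begin{prop}\label{prop:prod}
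Assume \eqref{p} and \eqref{beta}. Let $w\in B$, and let $z\in\dot B^{d/p-1}_{p,1}$ satisfy
$\sum_ke_k(z)<\infty$. Then, uniformly in $J\leq k_0-2$,
$$
\Sigma_J(wz)\lesssim2^{J\beta}\,\|w\|_B\,[z]_J.
$$
\end{prop}
\begin{proof}
Put $z_k\triangleq\ddk z$, $\wt w_m\triangleq\sum_{|i-m|\leq2}\dot\Delta_iw$ and
$b_m\triangleq2^{md/p}\|\wt w_m\|_{L^p}$, so that $\sum_mb_m\lesssim\|w\|_B$. In view of the
spectral supports,
$$
\ddj(wz_k)=\ddj\bigl(\wt w_{\max(j,k)}\,z_k\bigr)\quad\hbox{if }|j-k|\geq3.
$$
Let $j\leq J$. We bound $e_j(wz_k)$ by the inequalities of H\"older and Bernstein.

If $k\geq j+3$, we pass from $L^{p/2}$ to $L^2$, which is allowed since $2\leq p\leq4$, and
use \eqref{ek}:
\begin{equation}\label{hh}
e_j(wz_k)\lesssim2^{j(\frac d2-1)}\,2^{j(\frac{2d}p-\frac d2)}\|\wt w_k\|_{L^p}\|z_k\|_{L^p}
\lesssim2^{(j-k)\beta_0}\,b_k\,e_k(z).
\end{equation}
If $|k-j|\leq2$, then $k\leq k_0$ and
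\begin{equation}\label{lh}
e_j(wz_k)\lesssim\|w\|_{L^\infty}\,e_k(z).
\end{equation}
If $k\leq j-3$, we use $\|z_k\|_{L^q}\lesssim2^{kd/p}\|z_k\|_{L^2}$ with
$\frac1q=\frac12-\frac1p$. As $\frac dp\geq\frac d2-1$ by \eqref{p},
\begin{equation}\label{hl}
e_j(wz_k)\lesssim2^{j(\frac d2-1)}\|\wt w_j\|_{L^p}\|z_k\|_{L^q}
\lesssim2^{(k-j)(\frac dp-\frac d2+1)}\,b_j\,e_k(z)\leq b_j\,e_k(z).
\end{equation}

Now sum over $j\leq J$, recalling that $\beta_0>0$. For $k\leq J+2$, the three bounds
\eqref{hh}--\eqref{hl} give $\Sigma_J(wz_k)\lesssim\|w\|_B\,e_k(z)$. For $k\geq J+3$, only
\eqref{hh} occurs, and since $\beta\leq\beta_0$,
$$
\Sigma_J(wz_k)\lesssim2^{(J-k)\beta}\,b_k\,e_k(z)\leq2^{J\beta}\,b_k\,[z]_J.
$$
Summing over $k$, we obtain
$\Sigma_J(wz)\lesssim\|w\|_B\bigl(\Sigma_{J+2}(z)+2^{J\beta}[z]_J\bigr)$. It remains to note
that $\Sigma_{J+2}(z)\leq2^{(J+2)\beta}[z]_J$.
\end{proof}

\begin{cor}\label{cor:fg}
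For almost every $t\geq0$ and all $J\leq k_0-2$,
$$
\Sigma_J(f,g)\lesssim2^{J\beta}\,\cD\,[V]_J.
$$
\end{cor}
\begin{proof}
Write $G(a)=a\wt G(a)$ with $\wt G$ smooth. By Leibniz' rule,
\begin{align*}
\dv(au)&=u\cdot\nabla a^\ell+a^\ell\dv u+\dv(a^hu),\\
G(a)\nabla a&=a\,\wt G(a)\nabla a^\ell-G'(a)\,a^h\,\nabla a
+\nabla\bigl(a\,\wt G(a)\,a^h\bigr),\\
\frac{\dv\bS(a)}{1+a}-\dv\bS(0)&=\frac{\bS(a)\nabla a}{(1+a)^2}
+\dv\Bigl(\frac{\bS(a)}{1+a}-\bS(0)\Bigr).
\end{align*}
The last bracket is linear in $\nabla u$, with coefficients that are smooth in $a$ and vanish
at $a=0$, so it contains a factor $a$. Together with $u\cdot\nabla u$, these identities show
that each component of $(f,g)$ is a finite sum of terms $wz$ or $\partial_i(wz)$, where
\begin{itemize}
\item $w=\Phi(a)\,w_0$, with $\Phi$ smooth and $w_0$ a component of
$(\nabla u,\nabla a^\ell,a^h)$;
\item $z$ is $a^\ell$ or a component of $V$.
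\end{itemize}
Bernstein's inequalities give $\|w_0\|_B\lesssim\cD$ and $\|a\|_B\lesssim\cE\leq C_0c$. Hence
$\|w\|_B\lesssim\cD$ by Proposition~\ref{prop:B}. Since $\dot S_{k_0}$ is bounded on $L^2$ and
on $L^p$, we have $[z]_J\lesssim[V]_J$. Since $J\leq k_0$, we have
$\Sigma_J(\partial_i(wz))\lesssim\Sigma_J(wz)$. Proposition~\ref{prop:prod} now gives the
result.
\end{proof}

\begin{lem}\label{lem:neg}
For all $t\geq0$ and $J\in\Z$,
\begin{equation}\label{neg}
\Sigma_J(V(t))\lesssim M2^{J\beta}.
\end{equation}
In particular, $\|(a,u)(t)\|^\ell_{\dot B^{-\sigma_1}_{2,\infty}}\lesssim M$.
\end{lem}
\begin{proof}
Fix $n\leq k_0-2$ and let $Z(t)\triangleq[V(t)]_n$. By \eqref{ED} and \eqref{apriori}, the
function $Z$ is bounded on $\R_+$, by $C2^{-n\beta}\cE(0)$. As $\cD$ is integrable,
Corollary~\ref{cor:fg} shows that $\ddj(f,g)\in L^1(\R_+;L^2)$ for all $j\leq k_0-2$.

Let $n\leq J\leq k_0-2$. Multiply the inequality of Lemma~\ref{lem:energy} by $2^{j(d/2-1)}$
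and sum over $j\leq J$. Using \eqref{data}, $\beta>0$ and Corollary~\ref{cor:fg}, we get
$$
\Sigma_J(V(t))\lesssim\Sigma_J(U(0))+\int_0^t\Sigma_J(f,g)\,d\tau
\lesssim2^{J\beta}\Bigl(M+\int_0^t\cD Z\,d\tau\Bigr).
$$
For $J>k_0-2$ we simply have $\Sigma_J(V(t))\lesssim\cE(t)\leq C_0M\lesssim2^{J\beta}M$.
Therefore
$$
Z(t)\leq CM+C\int_0^t\cD Z\,d\tau,
$$
with $C$ independent of $n$. Gronwall's lemma and \eqref{apriori} yield
$Z(t)\leq CMe^{CC_0c}$. Since $n$ may be taken arbitrarily negative, \eqref{neg} follows.
\end{proof}

\section{Proofs of main results}\label{s:proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first claim that, for some constant $C_1$, all $R>0$ and almost all $s\geq0$,
\begin{equation}\label{split}
\cE(s)\leq C_1\bigl(MR^\beta+R^{-2}\cD(s)\bigr).
\end{equation}
For $R>1$ this follows from $\cE(s)\leq C_0M$. For $R\leq1$, split the sum
$\sum_ke_k(V)\approx\cE$ at $2^k=R$. The terms with $2^k\leq R$ contribute at most $CMR^\beta$
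by \eqref{neg}. The other terms have $\min(1,2^{2k})\geq R^2$, so they contribute at most
$CR^{-2}\cD$ by \eqref{ED}.

Let $t>0$. Lemma \ref{lem:restart} gives $\cE(2t)\leq C_0\cE(s)$ for all $s\in[t,2t]$, and
also $\int_t^{2t}\cD\,ds\leq C_0\cE(t)$. Averaging \eqref{split} over $s\in[t,2t]$, we thus
find
$$
\cE(2t)\leq C_0C_1MR^\beta+\frac{C_0^2C_1}{R^2t}\,\cE(t).
$$
Choose $R^2=A/t$ with $A\triangleq2^{1+\beta/2}C_0^2C_1$. This gives
$$
(2t)^{\beta/2}\cE(2t)\leq C_2M+\frac12\,t^{\beta/2}\cE(t),\qquad
C_2\triangleq C_0C_1(2A)^{\beta/2}.
$$
For every $T>0$, the number $H\triangleq\sup_{0<t\leq T}t^{\beta/2}\cE(t)$ is finite by
\eqref{apriori}. The last inequality, used for $0<t\leq T/2$, shows that $H\leq C_2M+H/2$,
that is, $H\leq2C_2M$. Since also $\cE\leq C_0M$, we conclude that
\begin{equation}\label{Edecay}
\cE(t)\lesssim M(1+t)^{-\beta/2}\quad\hbox{for all }t\geq0.
\end{equation}

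Finally, put $\delta\triangleq\frac dp-1-\sigma$. The condition on $\sigma$ means exactly that
$0\leq\delta<\beta$. We use \eqref{ek}, and split the resulting sum at
$2^k=R\triangleq(1+t)^{-1/2}$. Applying \eqref{neg} to the lower part and \eqref{ED},
\eqref{Edecay} to the upper part, we obtain
$$
\|U(t)\|_{\dot B^\sigma_{p,1}}\lesssim\sum_{k\in\Z}2^{-k\delta}e_k(V(t))
\lesssim M\sum_{2^k\leq R}2^{k(\beta-\delta)}+R^{-\delta}\cE(t)
\lesssim M(1+t)^{-\frac{\beta-\delta}2}.
$$
As $\beta-\delta=d(\frac12-\frac1p)+\sigma+\sigma_1$ and
$\|\Lambda^\sigma U\|_{L^p}\lesssim\|U\|_{\dot B^\sigma_{p,1}}$, this is \eqref{decay}. \qed

\subsection{Proof of Corollary \ref{cor:main}}
Let $\sigma\triangleq l+d(\frac1p-\frac1r)$. Summing Bernstein's inequality over all blocks
gives $\|\Lambda^lU\|_{L^r}\lesssim\|U\|_{\dot B^\sigma_{p,1}}$, and \eqref{decay} with this
value of $\sigma$ is the stated bound. \qed

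\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear
Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BWY} Q. Bie, Q. Wang and Z.-A. Yao, Optimal decay for the full compressible
Navier-Stokes system in critical $L^p$ Besov spaces, arXiv:1907.12533.

\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for
the compressible Navier-Stokes equations, \emph{Adv. Math.} 456 (2024).

\bibitem{CD} F. Charve and R. Danchin, A global existence result for the compressible
Navier-Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 198
(2010), 233--271.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Global well-posedness for compressible
Navier-Stokes equations with highly oscillating initial velocity, \emph{Comm. Pure Appl.
Math.} 63 (2010), 1173--1224.

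\bibitem{D1} R. Danchin, Global existence in critical spaces for compressible Navier-Stokes
equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{D2} R. Danchin, Partially dissipative systems in the critical regularity setting, and
strong relaxation limit, arXiv:2209.12734.

\bibitem{DH} R. Danchin and L. He, The incompressible limit in $L^p$ type critical spaces,
\emph{Math. Ann.} 366 (2016), 1365--1402.

\bibitem{DX} R. Danchin and J. Xu, Optimal time-decay estimates for the compressible
Navier-Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 224
(2017), 53--90.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces,
\emph{Comm. Partial Differential Equations} 37 (2012), 2165--2208.

\bibitem{H} B. Haspot, Existence of global strong solutions in critical spaces for barotropic
viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 427--460.

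\bibitem{K} V. Komornik, \emph{Exact Controllability and Stabilization. The Multiplier
Method}, Masson and Wiley, 1994.

\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and vanishing viscosity limit of the
compressible Navier-Stokes-Vlasov-Fokker-Planck system in critical spaces, arXiv:2609.17362.

\bibitem{LLY} C. Liang, Z. Luo and Z. Yin, Global regularity and sharp decay rates for the
one-dimensional hypo-viscous compressible Navier-Stokes equations in critical Besov spaces,
arXiv:2610.25889.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of
motion of compressible viscous and heat-conductive fluids, \emph{Proc. Japan Acad. Ser. A} 55
(1979), 337--342.

\bibitem{O} M. Okita, Optimal decay rate for strong solutions in critical spaces to the
compressible Navier-Stokes equations, \emph{J. Differential Equations} 257 (2014), 3850--3867.

\bibitem{P} G. Ponce, Global existence of small solutions to a class of nonlinear evolution
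equations, \emph{Nonlinear Anal.} 9 (1985), 399--418.

\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations,
\emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{SG} R. M. Strain and Y. Guo, Almost exponential decay near Maxwellian, \emph{Comm.
Partial Differential Equations} 31 (2006), 417--429.

\bibitem{T} T. Tao, Global regularity of wave maps II. Small energy in two dimensions,
\emph{Comm. Math. Phys.} 224 (2001), 443--544.

\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier-Stokes equations
without additional smallness assumptions, \emph{J. Differential Equations} 274 (2021),
543--575. Section numbers refer to arXiv:1812.11714.

\bibitem{X} J. Xu, A low-frequency assumption for optimal time-decay estimates to the
compressible Navier-Stokes equations, \emph{Comm. Math. Phys.} 371 (2019), 525--560.

\end{thebibliography}
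\end{document}
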